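\documentclass[10pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,text={6.5in,10in},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Synchronization and its obstructions for circle diffeomorphisms\\ forced by expanding circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the fiber dynamics of all $C^1$ circle diffeomorphisms forced by an expanding circle map, without assuming partial hyperbolicity.
Unless the map has a neutral periodic curve or is semiconjugate to a rotation extension, the orbits in almost every fiber merge exponentially fast into a fixed finite number of clusters, and finitely many physical measures attract almost every point.
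For maps without periodic curves we find a topological condition that is necessary and sufficient for synchronization.
On a $C^r$ open and dense set, $1\le r\le\infty$, the number of clusters is given by a topological formula and the physical measures mix exponentially up to a period.\\ \\
MSC 37C40, 37D25, 37E10, 37H15
\end{abstract}

\section{Introduction}\label{s:i}

We study skew product maps $F(y,x)=(g(y),f_y(x))$ on $\T^2=(\mathbb{R}/\mathbb{Z})^2$, where $g$ is expanding and each $f_y$ is a circle diffeomorphism. Two examples to keep in mind are
\begin{align}
(y,x)&\mapsto (3y,\ x+\tfrac18\sin(2\pi x)+y), \label{e:ex1}\\
(y,x)&\mapsto (4y,\ f(x)+y). \label{e:ex2}
\end{align}
Here $f$ is any north-south diffeomorphism, that is, one with two hyperbolic fixed points and no other periodic points.
Homburg \cite{hom} observed numerically that orbits of \eqref{e:ex1} starting in one fiber approach each other. He proved this behavior for an open class of small perturbations of $(y,x)\mapsto(dy,x)$, using dense strong stable and strong unstable laminations.
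Neither example lies in that class, and \eqref{e:ex2} is not even partially hyperbolic if $f'(x)>4$ at the repelling fixed point.
One would like to know, for an arbitrary $F$, whether orbits in a fiber converge and what can prevent it. This paper answers that question.

Throughout, $g$ is a $C^2$ circle map of degree $d$ with $|g'|>1$, and $\nu$ is its absolutely continuous invariant probability measure. The map $F$ is $C^1$ and the $f_y$ preserve orientation. We write $F^n(y,x)=(g^n(y),f^n_y(x))$, and $\lambda$ for Lebesgue measure on $\T$. The \emph{exponent} of an invariant probability measure $\mu$ is
\[
\chi(\mu)=\int\log f_y'(x)\,d\mu(y,x).
\]
An invariant measure is \emph{physical} if its basin, the set of its generic points, has positive area. We say that $F$ \emph{synchronizes} if $|f^n_y(x_1)-f^n_y(x_2)|\to0$ for almost all $(y,x_1,x_2)$.

Two structures play a special role.
A \emph{periodic curve} is a simple closed curve $C\subset\T^2$, with $F^k(C)=C$ for some $k\geq1$, on which the projection to the base is a covering map. Its exponent is that of the normalized lift of $\nu$ to the cycle $C\cup\dots\cup F^{k-1}(C)$.
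The map $F$ is \emph{semiconjugate to a rotation extension} if there are monotone circle maps $h_y$ of degree one, with $h_y(x)$ continuous in $(y,x)$, and a function $\tau$ such that $h_{g(y)}\circ f_y=h_y+\tau(y)$.

\begin{Theorem}\label{t:main}
For every $F$, exactly one of the following holds.
\begin{enumerate}
\item[(A)] $F$ has a periodic curve with exponent zero, or $F$ is semiconjugate to a rotation extension.
\item[(B)] There are an integer $N\ge1$ and, for almost every $y$, a set $R(y)$ of $N$ points with positive fiber Lyapunov exponents, such that $f_y(R(y))=R(g(y))$.
Orbits of points in the same component of $\T\setminus R(y)$ converge to each other exponentially fast, and orbits of points in different components do not converge to each other.
The map $F$ has at most $N$ physical measures. They are ergodic, have negative exponents, and their basins cover almost all of $\T^2$.
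\end{enumerate}
\end{Theorem}

We call $N=N(F)$ the number of clusters. In case (B), $F$ synchronizes precisely if $N=1$. Larger values occur for fiberwise coverings and for maps with several trapping strips. In case (A) there may be no physical measure, or infinitely many, as products of $g$ with a single diffeomorphism show. We do not analyze the dynamics near a neutral curve.

Call $F$ \emph{regular} if it is not semiconjugate to a rotation extension and all its periodic curves, if there are any, have positive exponent. Call a finite subset $E$ of the fiber over $y$ \emph{backward separated} if there is $\delta>0$ such that, for all $n\ge 0$ and all $y'\in g^{-n}(y)$, the points of $(f^n_{y'})^{-1}(E)$ are at least $\delta$ apart.

\begin{Theorem}\label{t:rates}
A regular map satisfies (B) and has the following properties.
\begin{enumerate}
\item There are $C>0$ and $\rho<1$ such that for all $n\geq 0$ and $\eta>0$,
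\begin{equation}\label{e:rate}
\int\lambda\Big(f^n_y\big(\{x : \dist(x,R(y))\ge\eta\}\big)\Big)\,d\nu(y)\le C\rho^n/\eta .
\end{equation}
\item $N$ is the largest cardinality of a backward separated set.
\item For some $q\ge1$, every $F^q$-ergodic component of every physical measure has exponential decay of correlations under $F^q$, for Lipschitz observables. If $N=1$, one can take $q=1$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{t:dense}
For $1\le r\le\infty$, the regular maps form an open and dense subset of the space of skew products over $g$ with $(y,x)\mapsto f_y(x)$ of class $C^r$. On this subset $N$ is upper semicontinuous. In particular, synchronization of a regular map persists under $C^1$ small perturbations.
\end{Theorem}

These results lead to criteria that can be checked on a given map. Let $j$ be the degree of $y\mapsto f_y(0)$. A \emph{north-south fiber} is a fiber over a periodic point of $g$ whose return map is north-south.

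\begin{Corollary}\label{c:crit}
\begin{enumerate}
\item A map without periodic curves synchronizes if and only if any two points in a common fiber have arbitrarily close preimages in a common fiber.
\item A map with a north-south fiber and no periodic curve is regular with $N=1$.
\item If $d-1$ does not divide $2j$, every map with a north-south fiber is regular with $N=1$.
\item The maps \eqref{e:ex1} and \eqref{e:ex2} are regular with $N=1$.
\end{enumerate}
\end{Corollary}

Without domination there is no strong unstable lamination, and forward images of curves may become arbitrarily steep. We therefore work with the Markov chain that jumps to a random preimage. It always contracts the base. If it has a stationary measure with nonpositive exponent, an entropy argument shows that this measure depends continuously on the fiber, which produces a periodic curve or a semiconjugacy. If it has none, the chain contracts the fibers on average as well. It is then quasi-compact on H\"older functions, however the two contraction rates compare, and the forward dynamics is recovered by a change of variables in the fiber.

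The closest earlier work falls into three groups.

\begin{enumerate}
\item \emph{Independent random circle maps.}
For these step skew products, the alternative between a common invariant measure and contraction is due to Antonov \cite{ant}, Kleptsyn and Nalskii \cite{kn}, Deroin, Kleptsyn and Navas \cite{dkn} and Malicet \cite{mal}. See \cite{kv} for interval fibers. Theorems~\ref{t:main} and~\ref{t:rates} are the counterpart for fiber maps that depend on the entire itinerary of $y$, the extension begun in \cite{hom}. Under minimality assumptions, Antonov also explains $N>1$ by a finite symmetry. We assume no minimality and describe $N$ through backward separated sets instead.

\item \emph{Partially hyperbolic systems.}
Viana and Yang \cite{vy} prove an alternative between rotation extensions and mostly contracting dynamics for accessible partially hyperbolic diffeomorphisms with circle center leaves and absolutely continuous center stable foliation. They deduce finiteness of physical measures on an open and dense set of partially hyperbolic skew products. Related results are \cite{rw} on atomic disintegrations, \cite{tsu} on generic surface endomorphisms and \cite{cp} on nongeneric skew products. All of these assume domination and more than $C^1$ regularity.

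\item \emph{Strongly expanding forcing.}
Bjerkl\"ov \cite{bje} and Rajasekar \cite{raj} obtain negative fiber exponents for certain families when the degree of the base map is large. For regular maps, Theorem~\ref{t:rates} gives negativity for every degree, but without their explicit bounds.
\end{enumerate}

Several ideas in the proofs are borrowed. We use the invariance principle \cite{led,cra,av}. Unstable curves that exist only almost everywhere were used by Viana \cite{via} for linear cocycles, and our entropy estimate is in the spirit of \cite{led,ly}. The finiteness argument in Section~\ref{s:aig} is of the kind found in \cite{jk}. The passage from contraction on average to quasi-compactness goes back to Le Page \cite{lp}; see \cite{bm} for nonlinear random maps. The monotonicity argument in Section~\ref{s:rs} resembles those of Kotani theory \cite{kot}.

\section{Natural extensions}\label{s:ne}

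This section sets up the backward chain and recalls the facts about it that we need.
Put $\theta=1/\min|g'|<1$. Let $L\ge2$ bound the Lipschitz constants of $F$ and of all $f_y^{-1}$. We write $|x-x'|$ for distance in $\T$ and $|I|$ for the length of an arc.

The density $\varrho$ of $\nu$ is positive and Lipschitz. Hence $p=\varrho/(|g'|\,\varrho\circ g)$ is positive and Lipschitz, and $\sum_{g(y')=y}p(y')=1$. Consider the Markov chain $y_0,y_{-1},y_{-2},\dots$ that jumps from $y$ to $y'\in g^{-1}(y)$ with probability $p(y')$. Its only stationary measure is $\nu$. Started from $\nu$, it generates the natural extension of $(g,\nu)$, which is mixing.

Letting $k$ points of the fiber follow the jumps gives the \emph{backward chain} on $\T\times\T^k$, with operator
\[
P_k\varphi(y,x_1,\dots,x_k)=\sum_{g(y')=y}p(y')\,\varphi\big(y',f_{y'}^{-1}(x_1),\dots,f_{y'}^{-1}(x_k)\big).
\]
This operator preserves continuous functions. We write $P=P_1$, and $z_{-n}=(y_{-n},x_{-n})$ for the chain on $\T^2$. By a \emph{stationary measure} we mean a probability measure on $\T^2$ that is stationary for $P$. Such a measure $m$ has marginal $\nu$, and in terms of its disintegrations $m_y$ stationarity reads
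\begin{equation}\label{e:stat}
f_y\,m_y=m_{g(y)}\qquad\text{for $\nu$-almost all }y .
\end{equation}
So $m$ is $F$-invariant, and the chain started from $m$ generates the natural extension of $(F,m)$. Since $P(\varphi\cdot\psi\circ F)=P\varphi\cdot\psi$, we have
\begin{equation}\label{e:dual}
\int\varphi\cdot\psi\circ F\,dm=\int P\varphi\cdot\psi\,dm .
\end{equation}

The stationary measures form a nonempty compact convex set. By \eqref{e:stat}, the normalized restriction of a stationary measure to an $F$-invariant set is stationary, so the extreme points are ergodic for $F$. The number
\[
\chi_*(F)=\min\{\chi(m) : m\text{ is stationary}\}
\]
is therefore attained at an ergodic measure. The lift of $\nu$ to a cycle of periodic curves is stationary. It is also ergodic, since the return map to each curve is an expanding circle map.

The following is the invariance principle \cite{led,cra}, \cite[Theorem~B]{av}.

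\begin{Lemma}\label{l:ip}
Let $\mu$ be an ergodic $F$-invariant measure with marginal $\nu$ and $\chi(\mu)\ge0$. Then the disintegrations of its natural extension depend on $y_0$ only. That is, $\mu$ is stationary.
\end{Lemma}

We also need two elementary facts on arcs.

\begin{Lemma}\label{l:arcs}
\begin{enumerate}
\item If $I$ is an arc with $|f^n_y(I)|\to0$, then $\frac1n\log (f^n_y)'(x)-\frac1n\log|f^n_y(I)|\to0$ for all $x\in I$.
\item If $\limsup\frac1n\log(f^n_y)'(x)<0$, then the images under $f^n_y$ of some neighborhood of $x$ shrink exponentially.
\end{enumerate}
\end{Lemma}

\begin{proof}
The first item follows from the mean value theorem and uniform continuity of $\log f'_y(x)$. For the second, take $\eps>0$ and $K\ge 1$ with $(f^n_y)'(x)\le Ke^{-2\eps n}$ for all $n$. Take $\delta$ so that $\log f'$ varies by at most $\eps$ on arcs of length $\delta$. By induction, an arc of length $\delta/K$ around $x$ has $n$th image of length at most $\delta e^{-\eps n}$.
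\end{proof}

\section{Unstable curves}\label{s:uc}

The next result identifies the stationary measures along which the backward chain fails to contract.

\begin{Theorem}\label{t:rigid}
Let $m$ be an ergodic stationary measure with $\chi(m)\le0$. Then $m$ is the lift of $\nu$ to a cycle of periodic curves, or $F$ is semiconjugate to a rotation extension.
\end{Theorem}

\begin{proof}
We construct an unstable curve through almost every point of the natural extension. We then show that, given the past in the base, this curve is independent of the base point. This makes $y\mapsto m_y$ continuous, and the conclusion follows from that.

Choose coordinates with $g(0)=0$, and let $b_1,\dots,b_{|d|}:[0,1]\to[0,1]$ be the inverse branches of $g$. For $\omega\in\Sigma=\{1,\dots,|d|\}^{\mathbb N}$ and $v\in[0,1]$, put $v_{-n}=b_{\omega_n}\circ\dots\circ b_{\omega_1}(v)$. The natural extension of $(F,m)$ is the space of triples $\hat z=(\omega,y,x)$, with the ergodic map
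\[
\hat F(\omega,y,x)=(\xi_1\omega,\ g(y),\ f_y(x)).
\]
Here $\xi_1,\xi_2,\dots$ is the itinerary of $y$ with respect to the intervals $b_i([0,1])$. The pair $(y,x)$ has law $m$, and given this pair the word $\omega_1\dots\omega_n$ has probability $p(y_{-1})\cdots p(y_{-n})$. Thus the conditional law of $x$ given $(\omega,y)$ is $m_y$. Since $\log p$ is Lipschitz and $|y_{-n}-v_{-n}|\le\theta^n$, the conditional law of $y$ given $\omega$ is equivalent to $\nu$. Put $\beta=-\log\theta$.

\begin{Lemma}\label{l:curve}
For almost every $\hat z$ there is a continuous map $\Gamma=\Gamma_{\hat z}:[0,1]\to\T$ with $\Gamma(y)=x$ and the following property. Write $\Gamma_n(v)=(f^n_{v_{-n}})^{-1}(\Gamma(v))$. For each $\eps\in(0,\beta/4]$ there is a measurable $K=K(\hat z)<\infty$ such that for all $n\ge0$, $v\in[0,1]$ and $u\in\T$,
\begin{align}
|\Gamma_n(v)-x_{-n}|&\le Ke^{-\beta n/2},\label{e:c1}\\
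|f^n_{v_{-n}}(u)-\Gamma(v)|&\le Ke^{\eps n}|u-\Gamma_n(v)| .\label{e:c2}
\end{align}
Moreover $\Gamma_{\hat F\hat z}=T_{\xi_1}\Gamma_{\hat z}$, where $T_i\Gamma(v)=f_{b_i(v)}(\Gamma(b_i(v)))$.
\end{Lemma}

\begin{proof}
Put $a_l=e^{\eps/2}f'_{y_{-l}}(x_{-l})$. By the ergodic theorem and $\chi(m)\le0$, there is $K_0=K_0(\hat z)$ with
\[
a_{i+1}\cdots a_n\le K_0e^{\eps n}\qquad\text{for all }0\le i\le n.
\]
Take $\delta>0$ so that $\log f'$ changes by at most $\eps/2$ when both coordinates move by at most $\delta$.

Fix $v$ and $n$, and follow the forward orbit of $(v_{-n},x_{-n})$. Let $e_l$ be the distance from its fiber coordinate over $v_{-l}$ to $x_{-l}$, so that $e_n=0$. If $e_l\le\delta$ and $\theta^l\le\delta$, then $e_{l-1}\le a_le_l+L\theta^l$. As long as this recursion applies,
\[
e_i\le K_0L\sum_{l>i}e^{(\eps-\beta)l}\le K_1e^{-\beta i/2},
\]
with $K_1$ independent of $v$ and $n$. Choose $i_0$ so that $\theta^{i_0}$ and $K_1e^{-\beta i_0/2}$ are at most $\delta/2$. By downward induction the estimate holds for $i_0\le i\le n$. Letting $n\to\infty$ along a subsequence gives a backward orbit $(v_{-i},\Gamma_i(v))$ that satisfies \eqref{e:c1} and stays within $\delta/2$ of $x_{-i}$ for $i\ge i_0$.

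Suppose $n\ge i_0$ and $|u-\Gamma_n(v)|\le\delta e^{-\eps n}/(2K_0)$. By induction, the orbits of $u$ and $\Gamma_n(v)$ stay within $\delta/2$ of each other from time $-n$ to time $-i_0$, and their distance grows by a factor at most $K_0e^{\eps n}$. The last $i_0$ steps cost a factor at most $L^{i_0}$. In all other cases \eqref{e:c2} is trivial for large $K$.

By \eqref{e:c1} and \eqref{e:c2}, $\Gamma(v)$ is the only point over $v$ whose backward orbit along $\omega$ is $O(e^{-\beta n/2})$-close to $(x_{-n})$. This characterization shows that $\Gamma$ does not depend on $\eps$, that $\Gamma(y)=x$, and that the last assertion holds. It also shows that the graph of $\Gamma$ is defined by the closed conditions \eqref{e:c1}, so that $\Gamma$ is continuous.
\end{proof}

Let $\Gamma,\Gamma'$ be the curves of two points with the same $\omega$ and with constants $K\le K_*$. For $v,w\in[0,1]$ and all $n$, Lemma~\ref{l:curve} gives
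\[
|\Gamma(v)-\Gamma'(v)|\le K_*e^{\eps n}|\Gamma_n(v)-\Gamma'_n(v)|
\le K_*e^{\beta n/4}\big(L^n|\Gamma(w)-\Gamma'(w)|+4K_*e^{-\beta n/2}\big).
\]
Choosing $n$ to balance the two terms, we get
\begin{equation}\label{e:hol}
\sup_v|\Gamma(v)-\Gamma'(v)|\le C(K_*)\,|\Gamma(w)-\Gamma'(w)|^{\kappa},\qquad \kappa=\frac{\beta}{4\log L+2\beta}.
\end{equation}
Note that $\kappa$ does not depend on $\eps$. In particular, given $\omega$, a curve is determined by its value at any one point.

\begin{Lemma}\label{l:indep}
Given $\omega$, the curve $\Gamma$ and the base point $y$ are independent.
\end{Lemma}

\begin{proof}
Let $U=\Gamma(0)$ and $U_l=U\circ\hat F^l$. Let $\omega^l=\xi_l\dots\xi_1\omega$ be the first coordinate of $\hat F^l\hat z$. We write $H(\cdot\mid\cdot)$ for conditional entropy. Given $\omega^l$, each of $U$ and $U_l$ determines the other, because each gives the value of $\Gamma$ at one point. By invariance,
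\[
H(\xi_{l+1}\mid\omega^l)=H(\xi_1\mid\omega),\qquad H(\xi_{l+1}\mid\omega^l,U)=H(\xi_1\mid\omega,U).
\]
It therefore suffices to prove that
\[
J=H(\xi_1\mid\omega)-H(\xi_1\mid\omega,U)
\]
vanishes. Indeed, then $\xi_{l+1}$ is independent of $U$ given $\omega^l$ for every $l$, so the whole itinerary is independent of $U$ given $\omega$.

Fix $\eta>0$. Approximating conditional probabilities, choose a strictly positive probability vector $\pi(\,\cdot\mid\omega,u)$, continuous on $\Sigma\times\T$, with
\[
-\E\log\pi(\xi_1\mid\omega,U)\le H(\xi_1\mid\omega,U)+\eta .
\]
Apply Lemma~\ref{l:curve} with $\eps<\kappa\eta$. Divide $\T$ into $\lceil e^{\eta n}\rceil$ equal arcs and let $Q$ be the arc that contains $U$. Let $\hat z'$ be a second random point, with the same law and the same $(\omega,Q)$ as $\hat z$, and conditionally independent of $\hat z$ given $(\omega,Q)$. Define
\[
U'_l=(T_{\xi_l}\cdots T_{\xi_1}\Gamma_{\hat z'})(0),
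\]
where the symbols $\xi_i$ are those of $\hat z$. This is a function of $\omega^l$ and $\hat z'$.

Suppose $l<n$ and that $K(\hat z)$, $K(\hat z')$ and $K(\hat F^l\hat z)$ are at most $K_*$. Then \eqref{e:c2} at $\hat F^l\hat z$, together with \eqref{e:hol}, yields
\[
|U'_l-U_l|\le K_*e^{\eps l}\sup_v|\Gamma_{\hat z}(v)-\Gamma_{\hat z'}(v)|\le K_*C(K_*)\,e^{(\eps-\kappa\eta)n}.
\]
The supposition fails with probability at most three times that of $\{K>K_*\}$. Since $\log\pi$ is bounded and uniformly continuous, we can take first $K_*$ and then $n$ so large that for all $l<n$,
\[
H(\xi_{l+1}\mid\omega^l,Q)=H(\xi_{l+1}\mid\omega^l,Q,\hat z')
\le-\E\log\pi(\xi_{l+1}\mid\omega^l,U'_l)\le H(\xi_1\mid\omega,U)+2\eta .
\]
Summing over $l<n$ gives
\[
n(J-2\eta)\le H(\xi_1,\dots,\xi_n\mid\omega)-H(\xi_1,\dots,\xi_n\mid\omega,Q)\le\log\lceil e^{\eta n}\rceil .
\]
Hence $J\le3\eta$ for every $\eta>0$.
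\end{proof}

Fix a typical $\omega$ and consider the conditional law of $\Gamma$ given $\omega$. Since $x=\Gamma(y)$, Lemma~\ref{l:indep} shows that for $\nu$-almost all $y$, the measure $m_y$ is the image of this law under evaluation at $y$. By dominated convergence, $y\mapsto m_y$ has a weak star continuous version on $(0,1)$. The point $0$ has a preimage in $(0,1)$, so \eqref{e:stat} provides a continuous version near $0$ too. Continuous versions agree where both are defined. We obtain a continuous family $(m_y)_{y\in\T}$ that satisfies \eqref{e:stat} for every $y$.

If no $m_y$ has an atom, then $h_y(x)=m_y([0,x]) \bmod 1$ is continuous in $(y,x)$. It is a semiconjugacy to a rotation extension, with $\tau(y)=h_{g(y)}(f_y(0))$.

Suppose that some $m_y$ has an atom. Any upper semicontinuous function $\varphi$ on $\T$ with $\varphi\circ g=\varphi$ is constant, because the set where it is maximal is closed and contains a dense set of preimages. So the largest mass of an atom of $m_y$ is a constant $c>0$. The set $C=\{(y,x): m_y(\{x\})=c\}$ is closed and invariant. Its points in a fiber are uniformly separated, since two of them colliding would produce an atom of mass $2c$. The number of points in a fiber is thus upper semicontinuous and invariant, hence constant. It follows that $C$ is a finite covering of the base, whose components are permuted by $F$. By ergodicity, they form one cycle and $m$ is the lift of $\nu$ to it.
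\end{proof}

\section{Attracting invariant graphs}\label{s:aig}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If some ergodic stationary measure has exponent zero, then (A) holds by Theorem~\ref{t:rigid}. We assume that there is no such measure and prove (B). At the end we check that (B) excludes (A).

Define
\[
W=\Big\{(y,x) : \limsup_{n\to\infty}\tfrac1n\log(f^n_y)'(x)<0\Big\}.
\]
This is a Borel set with $F^{-1}(W)=W$. By Lemma~\ref{l:arcs}, its sections $W(y)$ are open and every compact arc in $W(y)$ shrinks exponentially. The whole circle cannot shrink, so $R(y)=\T\setminus W(y)$ is a nonempty compact set. It depends measurably on $y$, and $f_y(R(y))=R(g(y))$. Let $R=\T^2\setminus W$.

We will use the following remark twice. Consider measures with marginal $\nu$ that are carried by a measurable set with compact sections. Then any weak star limit of them is carried by the same set. This follows from Lusin's theorem applied to the sections, in the Hausdorff metric.

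\medskip
\noindent\emph{Step 1. Every invariant measure with marginal $\nu$ that is carried by $R$ has positive exponent.}
Almost every ergodic component has marginal $\nu$ and is carried by $R$, so its exponent is nonnegative. It is stationary by Lemma~\ref{l:ip}, and by assumption its exponent is not zero.

\medskip
\noindent\emph{Step 2. The set $R(y)$ is finite.}
Let $\varphi_n(y)=\min_{x\in R(y)}\log(f^n_y)'(x)$. Lift $\nu$ to the graph of a measurable minimizer and average the first $n$ images of this measure under $F$. The integral of $\log f'$ for the average is $\frac1n\int\varphi_n\,d\nu$. Any limit of these averages is invariant and carried by $R$. By Step~1 there are $n$ and $\eps$ with $\int\varphi_n\,d\nu>\eps>0$.

Take $\delta>0$ so that, for all $y$, the derivative of $(f^n_y)^{-1}$ is at most $e^{\eps-\varphi_n(y)}$ on the $\delta$-neighborhood of $R(g^n(y))$. By the ergodic theorem, $\prod_{i=1}^le^{\eps-\varphi_n(y_{-in})}\to0$ as $l\to\infty$, for almost every backward orbit in the base. Along such an orbit, every sufficiently short arc that meets $R(y_0)$ shrinks under backward iteration. So there is an integer $M$ such that, with positive probability, $R(y_{-ln})$ is covered by $M$ arcs whose lengths tend to zero as $l\to\infty$.

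The cardinality of $R(y)$ is invariant, so it equals a constant $N\le\infty$ almost everywhere. Suppose $N>M$. Let $s(y)>0$ be the largest number such that $R(y)$ contains $M+1$ points at mutual distances at least $s(y)$. Then $s(y_{-ln})\to0$ with positive probability, which contradicts Poincar\'e recurrence. Thus $N$ is finite.

\medskip
\noindent\emph{Step 3. Convergence in the fibers.}
The uniform measures on $R(y)$ define a stationary measure. It has at most $N$ ergodic components $m_1,\dots,m_k$, each with positive exponent. So for almost every $y$, all points of $R(y)$ have positive Lyapunov exponent.

Two points in the same component of $W(y)$ bound a compact arc in $W(y)$, so their orbits converge exponentially. Suppose the orbits of two points in different components converge. From some time on, the shorter arc between them is mapped onto the shorter arc. Hence one of the two arcs bounded by the initial points shrinks. This arc contains a point of $R(y)$, contradicting Lemma~\ref{l:arcs}.

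\medskip
\noindent\emph{Step 4. Physical measures.}
For $z=(y,x)\in R$, let $I(z)$ be the component of $W(y)$ with left endpoint $x$. Then $F$ maps $I(z)$ onto $I(F(z))$. Let $W_i$ be the union of the arcs $I(z)$ over the atoms $z$ of the disintegrations of $m_i$.

Push $m_i$ forward to the midpoints of these arcs, and take a limit of the averages of its images under $F$. The limit is invariant and is carried by $W_i\cup R$. Its exponent is negative, by the definition of $W$ and Fatou's lemma. So it has an ergodic component $\mu_i$ with marginal $\nu$ and negative exponent, and $\mu_i$ is carried by $W_i$.

All points of an arc $I(z)$ have the same time averages. The set of $z$ for which they are generic for $\mu_i$ is invariant and has positive $m_i$-measure, hence full measure. Thus the basin of $\mu_i$ contains $W_i$ over almost every $y$. The sets $W_1,\dots,W_k$ have positive area and cover almost all of $\T^2$. This proves (B).

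\medskip
\noindent\emph{Step 5. The alternatives are exclusive.}
Assume (B). An ergodic measure with marginal $\nu$ is either carried by the sets $R(y)$, or its typical points lie in exponentially shrinking arcs. By Lemma~\ref{l:arcs} its exponent is nonzero in both cases. So no periodic curve has exponent zero. If $h$ were a semiconjugacy, then $h_y$ would be nonconstant on some compact arc in $\T\setminus R(y)$. The forward images of this arc have $h$-images of constant length. By uniform continuity of $h$ they cannot shrink, a contradiction.
\end{proof}

\begin{Lemma}\label{l:reg}
The map $F$ is regular if and only if $\chi_*(F)>0$. In that case (B) holds and every stationary measure is carried by $R$.
\end{Lemma}

\begin{proof}
If $\chi_*\le0$, then $F$ is not regular by Theorem~\ref{t:rigid}. If $\chi_*>0$, the proof above gives (B), so there is no semiconjugacy, and all periodic curves have positive exponent. If a stationary measure gave positive mass to $W$, its normalized restriction to $W$ would be stationary with negative exponent.
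\end{proof}

\section{Exponential rates}\label{s:er}

In this section $F$ is regular. The constants $C>0$ and $\rho<1$ may change from line to line. Let $\E_z$ denote expectation for the backward chain started at $z$. Let
\[
D_n=\prod_{i=1}^n f'_{y_{-i}}(x_{-i})^{-1}
\]
be the fiber derivative of the random inverse branch of $F^n$.

\begin{Lemma}\label{l:mean}
There are $s\in(0,1)$, $n\ge1$ and $\delta>0$, with $\theta^{ns}\le\frac12$, such that for any two points in a common fiber with $|x-x'|\le\delta$,
\begin{equation}\label{e:mean}
\E|x_{-n}-x'_{-n}|^s\le\tfrac14|x-x'|^s .
\end{equation}
For almost every $y$, the points of $R(y)$ are at least $\delta$ apart. The same $s,n,\delta$ serve for all maps in a $C^1$ neighborhood of $F$, and these maps are regular.
\end{Lemma}

\begin{proof}
Consider averages of the laws of $z_{-1},\dots,z_{-l}$, with starting points that may depend on $l$. Every limit of these as $l\to\infty$ is stationary. Since $\chi_*>0$, there is $l$ with $\E_z\log D_l<-1$ for all $z$. This inequality persists under $C^1$ small perturbations. Integrating it against stationary measures shows that it implies $\chi_*>0$, so nearby maps are regular.

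As $\log D_l$ is bounded, we have $\E_zD_l^s\le1-s+O(s^2)$, uniformly in $z$. Fix $s$ so small that the right hand side is less than one. By the Markov property, $\sup_z\E_zD_n^s\le\frac18$ for a large multiple $n$ of $l$, which we choose with $\theta^{ns}\le\frac12$. Take $\delta$ so that $D_n$ varies by a factor less than $\frac32$ on arcs of length $\delta$, for each inverse branch. This gives \eqref{e:mean}, with enough room to include nearby maps.

Suppose $|x-x'|<\delta$, and let $e_i$ be the distance between the backward orbits at time $-in$. Stopped when $e_i$ first exceeds $\delta$, the process $4^ie_i^s$ is a supermartingale. The probability of stopping is at most $(e_0/\delta)^s<1$, and on the complementary event $e_i\to0$ almost surely. On the other hand, the least distance between points of $R(y_{-in})$ is a positive stationary sequence, which almost surely does not tend to zero. So for almost every $y$, the points $x,x'$ cannot both be in $R(y)$ unless they are equal.
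\end{proof}

\begin{Lemma}\label{l:gap}
For each $k\ge1$ there are $q\ge1$ and a bounded operator $\Pi$ on the H\"older space $C^s(\T\times\T^k)$ such that $\|P_k^{ql}-\Pi\|\le C\rho^l$ for all $l$.
\end{Lemma}

\begin{proof}
Let $[\varphi]_y$ be the $s$-H\"older seminorm in the base variable. Let $[\varphi]_x$ be the largest of the $s$-H\"older seminorms in the separate fiber variables. Take $n$ and $\delta$ from Lemma~\ref{l:mean}. Varying one fiber variable and using \eqref{e:mean} gives
\[
[P_k^n\varphi]_x\le\tfrac14[\varphi]_x+2\delta^{-s}\|\varphi\|_\infty .
\]
Now vary $y$ and pair the inverse branches of $g^n$. The base points of the preimages move by at most $\theta^n|y-y'|$. Their fiber coordinates and the weights move by $O(|y-y'|)$. So for some $C'>0$,
\[
[P_k^n\varphi]_y\le\tfrac12[\varphi]_y+C'\big([\varphi]_x+\|\varphi\|_\infty\big).
\]
For the equivalent norm $\|\varphi\|=\|\varphi\|_\infty+[\varphi]_y+4C'[\varphi]_x$, these estimates combine to
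\[
\|P_k^n\varphi\|\le\tfrac12\|\varphi\|+C\|\varphi\|_\infty .
\]
Also $\|P_k\varphi\|_\infty\le\|\varphi\|_\infty$, and the unit ball of $C^s$ is compact in $C^0$. By the theorem of Ionescu Tulcea and Marinescu \cite{itm}, there are finitely many numbers $\zeta_i$ of modulus one and finite rank projections $\Pi_i$ with
\[
P_k^l=\sum_i\zeta_i^l\,\Pi_i+O(\rho^l).
\]

It remains to see that each eigenvalue $\zeta$ of modulus one is a root of unity. Let $P_k\varphi=\zeta\varphi$ with $\|\varphi\|_\infty=1$. If $|\varphi(z)|=1$, then $\varphi=\zeta\varphi(z)$ at every point to which the chain can jump from $z$. Hence $P_k^l(\varphi^a)(z)=\zeta^{al}\varphi(z)^a$ for all $a,l\ge1$. By the displayed expansion, every power $\zeta^a$ is among the finitely many $\zeta_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rates}]
Property (B) is contained in Lemma~\ref{l:reg}. On $\T\times\T^{N+1}$, consider the Lipschitz function
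\[
\Phi(y,x_0,\dots,x_N)=\min_{i\ne i'}|x_i-x_{i'}| .
\]
Take a stationary measure for $P_{N+1}$. Its projection to each pair $(y,x_i)$ is stationary, so all $x_i$ lie in $R(y)$ almost surely, and two of them coincide. Thus $\Phi$ has integral zero for every such measure, and the Ces\`aro averages of $P_{N+1}^l\Phi$ tend to zero uniformly. Since $\Phi\ge0$, Lemma~\ref{l:gap} gives $\Pi\Phi=0$. Therefore
\begin{equation}\label{e:Phi}
\|P_{N+1}^l\Phi\|_\infty\le C\rho^l\qquad\text{for all }l .
\end{equation}

\noindent\emph{Item 1.}
Start the chain with $y_0$ distributed according to $\nu$, and with fiber points consisting of a fixed $u\in\T$ and the points of $R(y_0)$. The latter stay $\delta$ apart. So at time $-n$ we have $\dist(u_{-n},R(y_{-n}))\le\Phi/\delta$. As $y_{-n}$ has law $\nu$, the bound \eqref{e:Phi} yields
\[
\int\dist\big((f^n_y)^{-1}(u),R(y)\big)\,d\nu(y)\le C\rho^n .
\]
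Integrate over $u$ and substitute $u=f^n_y(x)$. The result is
\[
\iint\dist(x,R(y))\,(f^n_y)'(x)\,dx\,d\nu(y)\le C\rho^n ,
\]
which implies \eqref{e:rate}.

\medskip
\noindent\emph{Item 2.}
By \eqref{e:Phi}, no set of $N+1$ points is backward separated. For almost every $y$, the conclusion of Lemma~\ref{l:mean} holds at all iterated preimages of $y$. For such $y$ the set $R(y)$ is backward separated, with constant $\delta$.

\medskip
\noindent\emph{Item 3.}
Let $m=m_i$ and $\mu=\mu_i$ be as in Section~\ref{s:aig}, and take $q$ and $\Pi$ from Lemma~\ref{l:gap} with $k=1$. Let $m'$ be an $F^q$-ergodic component of $m$. It is the normalized restriction of $m$ to an $F^q$-invariant set, so by \eqref{e:dual} the operator $P^q$ is the adjoint in $L^2(m')$ of composition with $F^q$. The function $\Pi\varphi$ is fixed by $P^q$. It is therefore $m'$-almost everywhere constant, equal to $\int\varphi\,dm'$. We conclude that
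\begin{equation}\label{e:mixR}
\Big|\int\varphi\cdot\psi\circ F^{ql}\,dm'-\int\varphi\,dm'\int\psi\,dm'\Big|\le C\rho^l\|\varphi\|_{C^s}\|\psi\|_\infty .
\end{equation}

We transfer this estimate from the repelling set $R$ to the attractor. Let $\sigma(y,x)=(y,x+\delta/2)$. On the natural extension $\hat F$ of $(F,m)$, define
\[
A_n=F^n(\sigma(z_{-n})).
\]
The points $\sigma(z_{-n})$ and $F(\sigma(z_{-n-1}))$ both lie in the arc $I(z_{-n})$, at distance at least $\delta/(2L)$ from its endpoints. Their images under $F^n$ are $A_n$ and $A_{n+1}$. By \eqref{e:rate}, $\E\dist(A_n,A_{n+1})\le C\rho^n$. Hence $A_n$ converges almost surely to a limit $A$, with
\[
\E\dist(A_n,A)\le C\rho^n,\qquad A\circ\hat F=F\circ A .
\]
The law of $A$ is the limit of $F^n\sigma m$. Since $\sigma m$ is carried by the basin of $\mu$, this law is $\mu$. The $F^q$-ergodic components of $\mu$ are the laws $\mu'$ of $A$ under the natural extensions of the measures $m'$.

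Let $\varphi,\psi$ have Lipschitz norm at most one, and let $n$ be a multiple of $q$. Put $\varphi_n=\varphi\circ F^n\circ\sigma$ and $\psi_n=\psi\circ F^n\circ\sigma$. These have Lipschitz norm $O(L^n)$ and are bounded by one. Replacing $A$ by $A_n$, we find
\[
\int\varphi\cdot\psi\circ F^{ql}\,d\mu'=\int\varphi_n\cdot\psi_n\circ F^{ql}\,dm'+O(\rho^n),
\]
and likewise for the integrals of $\varphi$ and of $\psi$. By \eqref{e:mixR}, the correlation at time $ql$ is $O(\rho^n+L^n\rho^l)$. Taking $n$ to be a small fraction of $l$ gives exponential decay.

If $N=1$, then $(F,m)$ is isomorphic to $(g,\nu)$. So $m'=m$ and $\mu'=\mu$. Applying the estimate to $\psi\circ F^i$ for $0\le i<q$ gives exponential decay under $F$ itself.
\end{proof}

For $N=1$ the map $A$ depends only on the backward orbit in the base. It is then the attracting invariant graph over the solenoid that was constructed in \cite{hom} for the class considered there.

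\section{Robust synchronization}\label{s:rs}

We start with the lemma that gives density. As before, $g(0)=0$.

\begin{Lemma}\label{l:param}
Suppose $f_0$ has a finite nonempty set of periodic points. Let $\psi(y)=1-\cos(2\pi y)$. Then $F_t(y,x)=(g(y),f_y(x)+t\psi(y))$ is regular for Lebesgue almost every $t$.
\end{Lemma}

\begin{proof}
The fiber map over $0$ is $f_0$ for all $t$. It has no nonatomic invariant measure, so no $F_t$ is semiconjugate to a rotation extension. If $F_t$ is not regular, it therefore has a cycle $C_t$ of periodic curves whose measure $m_t$ satisfies $\chi(m_t)\le0$. The cycle meets the fiber over $0$ in a set $S$ of periodic points of $f_0$.

Lift all maps to the plane, with $g(0)=0$. The lift of $C_t$ consists of graphs $c_{t,k}:\mathbb R\to\mathbb R$, $k\in\mathbb Z$, which we number increasingly, using a fixed numbering of the lift of $S$ over $y=0$. There are integers $a,b$ with
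\begin{equation}\label{e:sheets}
c_{t,k}(y+1)=c_{t,k+a}(y),\qquad f_y(c_{t,k}(y))+t\psi(y)=c_{t,k+b}(g(y)).
\end{equation}
There are countably many possibilities for $(S,a,b)$. It suffices to show that the set $E$ of parameters with given $(S,a,b)$ is a null set.

For $t\in E$ and integer $y$, the value $c_{t,k}(y)$ does not depend on $t$. By \eqref{e:sheets} and induction on $n$, it is nonincreasing in $t$ for $y\in g^{-n}(\mathbb Z)$. By continuity this holds for all $y$. For $t<t'$ in $E$, the differences $c_{t,k}-c_{t',k}$ define a function $\Delta\ge0$ on $C_t$. By \eqref{e:sheets},
\begin{equation}\label{e:Delta}
\Delta\circ F_t=f_y'(\bar x)\,\Delta-(t'-t)\psi ,
\end{equation}
where $\bar x$ lies between the two graphs. In particular $\Delta>0$ wherever $\psi>0$, so almost everywhere. Moreover $\int\Delta\,dm_t=M(t)-M(t')$ for the monotone function
\[
M(t)=\frac1{\#S}\sum_{k=1}^{\#S}\int_0^1c_{t,k}\,d\nu ,\qquad t\in E .
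\]

Suppose that $E$ is not null. The function $M$ extends to a monotone function on an interval, which is differentiable almost everywhere. So there are $t\in E$ and a sequence $t'\downarrow t$ in $E$ along which $\int\Delta\,dm_t=O(t'-t)$. The coboundary $\log\Delta\circ F_t-\log\Delta$ is bounded above, so it is integrable with integral zero. Use \eqref{e:Delta}, then $\log(1-u)\le-u$, and then the Cauchy--Schwarz inequality:
\[
0\le\int\log f_y'(\bar x)\,dm_t-\frac{t'-t}{L}\int\frac\psi\Delta\,dm_t
\le\int\log f_y'(\bar x)\,dm_t-\frac{(t'-t)\big(\int\sqrt\psi\,d\nu\big)^2}{L\int\Delta\,dm_t}.
\]
As $t'\downarrow t$, we have $\Delta\to0$ in measure, so the first term on the right tends to $\chi(m_t)\le0$. The subtracted term stays bounded away from zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dense}]
Openness is part of Lemma~\ref{l:mean}. Morse--Smale diffeomorphisms are $C^r$ dense among circle diffeomorphisms. Composing all $f_y$ with one diffeomorphism close to the identity, we may thus assume that $f_0$ is Morse--Smale. Lemma~\ref{l:param} then gives density.

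Let $F_i\to F$ with $F$ regular, and suppose $N(F_i)\ge k$. For large $i$, the map $F_i$ has a backward separated set of $k$ points, with the constant $\delta$ from Lemma~\ref{l:mean}, which does not depend on $i$. A limit of these sets is backward separated for $F$. By Theorem~\ref{t:rates}, $N(F)\ge k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:crit}]
\emph{Item 1.}
If $F$ is regular, both properties are equivalent to $N=1$, by Theorems~\ref{t:main} and~\ref{t:rates}. Otherwise there is a semiconjugacy $h$. Two points in a fiber with different values of $h$ then stay apart under both forward and backward iteration, so neither property holds.

\medskip
\noindent\emph{Item 2.}
A north-south map has no nonatomic invariant measure. So there is no semiconjugacy, and $F$ is regular. Passing to an iterate, we may assume that the north-south fiber lies over a fixed point $y_*$. Let $x_+$ and $x_-$ be its attracting and repelling fixed points.

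Take a closed arc $B$ around $x_+$ and a small open interval $V$ around $y_*$ such that $f_y$, for $y\in V$, contracts $B$ uniformly into its interior. For $y\in V$, let $y_{-n}\to y_*$ be the backward orbit in $V$. The intersection $\bigcap_nf^n_{y_{-n}}(B)$ is a single point $\Gamma(y)$, which depends continuously on $y$. The backward orbit of any other point over $y$ eventually stays outside $B$, and so converges to $x_-$.

Suppose $N\ge2$. For almost every $y\in V$ the set $R(y)$ is backward separated, so it must contain $\Gamma(y)$. Let $C$ be the union of all forward images of the graph of $\Gamma$. Every point of $C$ lies on a continuous graph in $C$, defined over an open interval, that is contained in $R$ almost everywhere. By Lemma~\ref{l:mean} and continuity, two such graphs over a common interval either coincide or are everywhere at least $\delta$ apart.

The number of points of $C$ over $y$ is therefore at most $N$. It is lower semicontinuous in $y$ and does not decrease along orbits of $g$. The set where it is maximal is nonempty, open and forward invariant, so it is all of $\T$. Thus $C$ is a finite covering of the base with $F(C)\subset C$. It contains a periodic curve, contrary to the assumption.

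\medskip
\noindent\emph{Item 3.}
A periodic curve meets a north-south fiber in periodic points of the return map, so in at most two points. Its homology class is therefore $(a,b)$ with $a\in\{1,2\}$. The map $F$ acts on the slope $u=b/a$ by $u\mapsto(u+j)/d$, and the only periodic point of this map is $j/(d-1)$. So a periodic curve can exist only if $d-1$ divides $2j$. Now apply item~2.

\medskip
\noindent\emph{Item 4.}
Both maps have a north-south fiber over $y=0$. Item~3 covers \eqref{e:ex2}. For \eqref{e:ex1}, a periodic curve would have slope $1/2$. It would pass through both $(0,0)$ and $(0,\frac12)$, and hence be invariant. Write its lift through $(0,\frac12)$ as $x=\frac12+u(y)$. Then $u$ is continuous, $u(0)=0$, $u(1)=\frac12$, and
\[
G(u(y))=u(3y)-y,\qquad\text{where } G(u)=u-\tfrac18\sin(2\pi u).
\]
The function $G$ is increasing and $G(\frac14)=\frac18$. From $G(u(\frac13))=\frac16$ we get $u(\frac13)>\frac14$. If $u(3^{-n})>\frac14$ for some $n\ge1$, then
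\[
G(u(3^{-n-1}))>\tfrac14-\tfrac19>\tfrac18 ,
\]
so that $u(3^{-n-1})>\frac14$ as well. This contradicts continuity of $u$ at $0$. Hence \eqref{e:ex1} has no periodic curve, and item~2 applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ant} V.~A. Antonov, Modeling of processes of cyclic evolution type. Synchronization by a random signal, \emph{Vestnik Leningrad. Univ. Mat. Mekh. Astronom.} (1984), no.~2, 67--76.

\bibitem{av} A.~Avila and M.~Viana, Extremal Lyapunov exponents: an invariance principle and applications, \emph{Invent. Math.} 181 (2010), 115--189.

\bibitem{bm} P.~G. Barrientos and D.~Malicet, Mostly contracting random maps, arXiv:2412.03729.

\bibitem{bje} K.~Bjerkl\"ov, A note on circle maps driven by strongly expanding endomorphisms on $\T$, \emph{Dyn. Syst.} 33 (2018), 361--368.

\bibitem{cp} O.~Costa and M.~Poletti, Emergence of partially hyperbolic skew-products with circle fibers, arXiv:2610.20946.

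\bibitem{cra} H.~Crauel, Extremal exponents of random dynamical systems do not vanish, \emph{J. Dynam. Differential Equations} 2 (1990), 245--291.

\bibitem{dkn} B.~Deroin, V.~Kleptsyn and A.~Navas, Sur la dynamique unidimensionnelle en r\'egularit\'e interm\'ediaire, \emph{Acta Math.} 199 (2007), 199--262.

\bibitem{hom} A.~J. Homburg, Circle diffeomorphisms forced by expanding circle maps, \emph{Ergodic Theory Dynam. Systems} 32 (2012), 2011--2024; arXiv:1108.1093.

\bibitem{itm} C.~T. Ionescu Tulcea and G.~Marinescu, Th\'eorie ergodique pour des classes d'op\'erations non compl\`etement continues, \emph{Ann. of Math.} 52 (1950), 140--147.

\bibitem{jk} T.~J\"ager and G.~Keller, Random minimality and continuity of invariant graphs in random dynamical systems, \emph{Trans. Amer. Math. Soc.} 368 (2016), 6643--6662.

\bibitem{kn} V.~A. Kleptsyn and M.~B. Nalskii, Contraction of orbits in random dynamical systems on the circle, \emph{Funct. Anal. Appl.} 38 (2004), 267--282.

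\bibitem{kv} V.~Kleptsyn and D.~Volk, Physical measures for nonlinear random walks on interval, \emph{Mosc. Math. J.} 14 (2014), 339--365.

\bibitem{kot} S.~Kotani, Ljapunov indices determine absolutely continuous spectra of stationary random one-dimensional Schr\"odinger operators, in: \emph{Stochastic Analysis}, North-Holland, 1984, 225--247.

\bibitem{led} F.~Ledrappier, Positivity of the exponent for stationary sequences of matrices, in: \emph{Lyapunov Exponents}, Lecture Notes in Math. 1186, Springer, 1986, 56--73.

\bibitem{ly} F.~Ledrappier and L.-S. Young, The metric entropy of diffeomorphisms I, \emph{Ann. of Math.} 122 (1985), 509--539.

\bibitem{lp} \'E.~Le Page, Th\'eor\`emes limites pour les produits de matrices al\'eatoires, in: \emph{Probability Measures on Groups}, Lecture Notes in Math. 928, Springer, 1982, 258--303.

\bibitem{mal} D.~Malicet, Random walks on $\mathrm{Homeo}(S^1)$, \emph{Comm. Math. Phys.} 356 (2017), 1083--1116.

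\bibitem{raj} K.~Rajasekar, Negative Lyapunov exponent of circle maps forced by expanding circle endomorphisms, arXiv:2508.21645.

\bibitem{rw} D.~Ruelle and A.~Wilkinson, Absolutely singular dynamical foliations, \emph{Comm. Math. Phys.} 219 (2001), 481--487.

\bibitem{tsu} M.~Tsujii, Physical measures for partially hyperbolic surface endomorphisms, \emph{Acta Math.} 194 (2005), 37--132.

\bibitem{via} M.~Viana, Almost all cocycles over any hyperbolic system have nonvanishing Lyapunov exponents, \emph{Ann. of Math.} 167 (2008), 643--680.

\bibitem{vy} M.~Viana and J.~Yang, Physical measures and absolute continuity for one-dimensional center direction, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 30 (2013), 845--877.

\end{thebibliography}

\end{document}
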